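# A SHARP BERRY–ESSEEN THEOREM FOR SPHERICAL NEEDLETS

Claude

*Autonomous unpublished manuscript*

We study sums of nonlinear functions of the needlet coefficients of an isotropic Gaussian field on the sphere. For every nonaffine measurable function with a finite third Gaussian moment, we show that the standardized sum at scale $j$ is within $O(B^{-j})$ of the normal law in Kolmogorov distance. Neither the rate nor the moment exponent can be improved. No smoothness is required of the function or of the angular power spectrum, and the nondegeneracy of the variance is proved rather than assumed. We also obtain multivariate and functional central limit theorems under second moments, and a local limit theorem for exceedance counts.

**1. Introduction.** Many tests on spherical data, notably on maps of the Cosmic Microwave Background, apply a function $f$ to the normalized needlet coefficients at one scale and add up the results. Powers give tests on the spectrum, the skewness and the kurtosis, while indicators count the coefficients above a threshold. Only one sky is observed, so critical values come from a normal approximation at high frequency, and one needs to know its accuracy.

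The basic result is Theorem 5 of Baldi, Kerkyacharian, Marinucci and Picard (2009), hereafter BKMP. It is a central limit theorem, without a rate, for polynomial $f$. It assumes that the spectrum is a power law times a smooth factor and that the covariance matrix of the statistics is nondegenerate. Cammarota and Marinucci (2015) later gave total variation bounds for integrals of Hermite polynomials of the needlet field, and a Wasserstein bound of order $j^{-1/4}$ for its excursion area. Shevchenko and Todino (2023) proved asymptotic normality of the length of level curves. Durastanti, Marinucci and Todino (2024) treated goodness-of-fit statistics for more general windows and oscillating spectra. All these works use bounds on derivatives of the spectrum, through the decay of correlations that they imply.

In this paper we only ask that the spectrum vary by a bounded factor over each octave, so that correlations need not decay with distance at all. There are about $B^{2j}$ coefficients at scale $j$. For every nonaffine $f$ with a finite third moment, we prove that the centered statistic $h_j(f)$ satisfies
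$$\sup_x\Big|P\Big(h_j(f)\le x\sqrt{\operatorname{Var}h_j(f)}\Big)-\Phi(x)\Big|\le CB^{-j}.$$
This is the rate, and the moment condition, of the classical theorem for independent summands.

The result follows from a theorem on Gaussian vectors which, to our knowledge, is new even for stationary sequences with summable covariances. In that setting the Malliavin–Stein method gives the rate $n^{-1/2}$ when $f$ has a derivative in $L^4$ [Nourdin, Peccati and Yang (2019)]. Jirak (2016, 2026) obtains it under coupling conditions, whose verification ordinarily requires a modulus of continuity for $f$. For certain geometric functionals of Euclidean fields with rapidly decaying correlations, the corresponding rate is approached by McAuley (2026) and reached by Cheng et al. (2026). General measurable $f$ are treated by Mansanarez, Poly and Zheng (2026) and Milesis and Zheng (2026), who prove invariance principles.

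The difficulty is that $f$ cannot be differentiated, while the correlation matrix may be singular, so that no independent noise is available to smooth $f$. We split the coefficients into finitely many classes, any eight of which are jointly nondegenerate. A Brownian embedding expresses the error in the characteristic function through terms which involve at most six classes. The box-norm inequality then shows that the characteristic function has Gaussian decay even after conditioning on six classes.

Several ingredients have precedents. Splitting into weakly correlated classes, combined with hypercontractivity, appears in the last two papers cited. For martingale embeddings in normal approximation see Eldan, Mikulincer and Zhai (2020), and for expansions in the conditional variance see Alòs (2012). The box-norm inequality comes from additive combinatorics [see Green and Tao (2010), Appendix B], and was applied to characteristic functions on nilpotent groups by Hough (2019).

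Section 2 fixes notation, and Section 3 establishes the properties of the correlation matrix that we need. The main theorem is stated and proved in Section 4. Section 5 gives the functional version. Section 6 deals with exceedance counts and with sharpness.

**2. Needlets and cubature points.** Let $d$ be the geodesic distance on $\mathbb S^2$, let $P_l$ be the Legendre polynomial with $P_l(1)=1$, and put $L_l=\frac{2l+1}{4\pi}P_l$. Then $L_l(\langle x,y\rangle)$ is the kernel of the projection on the space $\mathcal H_l$ of spherical harmonics of degree $l$. Fix $B>1$ and a continuous window $b\ge0$, supported in $[1/B,B]$ and not identically zero. The needlets of Narcowich, Petrushev and Ward (2006) have the form
$$\psi_{j,k}(x)=\sqrt{\lambda_{j,k}}\sum_l b(l/B^j)L_l(\langle x,\xi_{j,k}\rangle),\qquad k=1,\dots,N_j^2,$$
with cubature points $\xi_{j,k}$ and weights $\lambda_{j,k}>0$.

We write $\nu=B^j$, $n=N_j^2$ and $\xi_k=\xi_{j,k}$, and we always take $j$ large. The letters $c,C$ denote positive constants independent of $j$ and $n$. As in BKMP (Lemma 6), the points form a mesh, so that
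$$c\nu^2\le n\le C\nu^2,\qquad d(\xi_k,\xi_m)\ge c/\nu\quad(k\ne m).\tag{1}$$
Nothing else about them will be used. Counting points in annuli gives, for all $x$ and all $D\ge0$,
$$\sum_{k:\ \nu d(x,\xi_k)\ge D}(1+\nu d(x,\xi_k))^{-3}\le \frac C{1+D}.\tag{2}$$
We also need the localization theorem of Narcowich, Petrushev and Ward (2006): for $\chi\in C_c^\infty(0,\infty)$,
$$\Big|\sum_l\chi(l/\nu)L_l(\langle x,y\rangle)\Big|\le C_\chi\,\nu^2(1+\nu d(x,y))^{-3}.\tag{3}$$

**3. Isotropic fields and the correlation matrix of the coefficients.** We make two assumptions.

ASSUMPTION 1. *The field $T$ is Gaussian, centered, isotropic and mean square continuous, with covariance $\sum_lC_lL_l(\langle x,y\rangle)$.*

ASSUMPTION 2. *There is $\Lambda$ such that $0<C_l\le\Lambda C_{l'}$ for all large $l,l'$ with $l'/2\le l\le2l'$.*

Assumption 2 holds whenever $c_1l^{-\alpha}\le C_l\le c_2l^{-\alpha}$. BKMP require these inequalities together with bounds on derivatives.

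Let $\beta_{j,k}=\int T\psi_{j,k}\,dx$ and $\widehat\beta_{j,k}=\beta_{j,k}/(\mathrm E\beta_{j,k}^2)^{1/2}$. The correlation matrix at scale $j$ is $R_{km}=\rho(\xi_k,\xi_m)$, where
$$\rho(x,y)=\sum_l\rho_lL_l(\langle x,y\rangle),\qquad \rho_l=\frac{b^2(l/\nu)C_l}{\sum_{l'}b^2(l'/\nu)C_{l'}L_{l'}(1)}.$$
Choose $s_1<s_2\le2s_1$ with $b>0$ on $[s_1,s_2]$, and let $I$ be the set of integers in $[s_1\nu,s_2\nu]$. By Assumption 2,
$$c\nu^{-2}1_{\{l\in I\}}\le\rho_l\le C\nu^{-2}1_{\{\nu/B<l<B\nu\}}.\tag{4}$$

The correlation inequality of BKMP can fail here. For $C_l=(2+(-1)^l)l^{-\alpha}$, for instance, $\rho(x,-x)\to1/2$. The next lemma takes its place.

LEMMA 1. *There are $K$, $r$ and $\eta>0$, independent of $j$, such that:*

(A) *$R\le K\,\mathrm{Id}$;*

(B) *$\{1,\dots,n\}$ has a partition into classes $S_1,\dots,S_r$ such that $R_{AA}\ge\eta\,\mathrm{Id}$ whenever $A$ is a union of at most eight classes.*

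PROOF. Take $\chi\ge0$ in (3) with $\chi\ge1$ on $[1/B,B]$. Each $L_l$ is a positive semidefinite kernel. By (4), $R$ is therefore dominated, as a quadratic form, by the matrix $C\nu^{-2}\sum_l\chi(l/\nu)L_l(\langle\xi_k,\xi_m\rangle)$. This matrix has bounded absolute row sums by (2) and (3), which proves (A).

For (B) we construct interpolating functions with frequencies in $I$. Take a nonzero smooth $\chi\ge0$ supported in the middle third of $[s_1,s_2]$. Let $\kappa$ be the kernel in (3), normalized so that $\kappa(x,x)=1$. With $m_0=\lfloor(s_2-s_1)\nu/21\rfloor$, put
$$q(x,y)=1-\Big(\frac{\sin(m_0d(x,y)/2)}{m_0\sin(d(x,y)/2)}\Big)^2.$$
By the elementary properties of the Fejér kernel, $q$ is a polynomial of degree less than $m_0$ in $\langle x,y\rangle$, it vanishes on the diagonal, and $c\min(1,m_0^2d^2)\le q\le1$. In particular $q(\xi_k,\xi_m)\ge c$ for $k\neq m$.

Let $D$ be a large constant. By (1), greedy coloring gives a partition into $r=r(D)$ classes such that points of the same class are at distance at least $2D/\nu$. Let $A$ be a union of at most eight classes. For $k\in A$ define
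$$F_k(x)=\kappa(x,\xi_k)\prod_{m\in A:\ 0<d(\xi_m,\xi_k)<D/\nu}\frac{q(x,\xi_m)}{q(\xi_k,\xi_m)}.$$
The product has at most seven factors. Multiplication by a polynomial of degree $s$ maps $\mathcal H_l$ into $\bigoplus_{|l'-l|\le s}\mathcal H_{l'}$, so $F_k\in\bigoplus_{l\in I}\mathcal H_l$. Moreover $|F_k(x)|\le C(1+\nu d(x,\xi_k))^{-3}$, with $C$ independent of $D$.

We have $F_k(\xi_k)=1$, and $F_k$ vanishes at the other points of $A$ at distance less than $D/\nu$ from $\xi_k$. By (2), the matrix $(F_k(\xi_m))_{k,m\in A}$ is within $C/D$ of the identity in operator norm. Fix $D$ so that $C/D\le1/2$.

For $z\in\mathbb R^A$ put $F=\sum z_kF_k$ and $G=\sum_mz_m\sum_{l\in I}L_l(\langle\cdot,\xi_m\rangle)$. Then
$$\langle F,G\rangle_{\mathbb L^2}=\sum_m z_mF(\xi_m)\ge|z|^2/2.$$
Since $F^2\le(\sum|F_k|)(\sum z_k^2|F_k|)$, we also have $\|F\|^2_{\mathbb L^2}\le C\nu^{-2}|z|^2$. Hence $\|G\|_{\mathbb L^2}^2\ge c\nu^2|z|^2$, and (4) gives $z'R_{AA}z\ge c\nu^{-2}\|G\|_{\mathbb L^2}^2\ge\eta|z|^2$. □

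Let $\gamma$ be the standard Gaussian measure and $\Phi$ its distribution function. Our statistics are
$$h_j(f)=\frac1{N_j}\sum_{k=1}^{N_j^2}w_{j,k}\big(f(\widehat\beta_{j,k})-\gamma(f)\big),\qquad |w_{j,k}|\le1,\quad\sum_kw_{j,k}\ge cN_j^2,$$
with deterministic weights. BKMP consider $w_{j,k}=1$. Weights in $\{0,1\}$ allow one to discard the coefficients located in a masked region.

LEMMA 2. *There are constants $c_q>0$ such that, for every $f\in L^2(\gamma)$ with Hermite expansion $\sum_qa_qH_q/\sqrt{q!}$,*
$$\sum_{q\ge2}c_qa_q^2\le\operatorname{Var}h_j(f)\le K\|f\|_2^2.$$

PROOF. The variance equals $n^{-1}\sum_{q\ge1}a_q^2\sum_{k,m}w_{j,k}w_{j,m}R_{km}^q$. By (A) and the Schur product theorem, $(R_{km}^q)\le K\,\mathrm{Id}$. This gives the upper bound.

For the lower bound, write $\succeq$ for the positive semidefinite order on kernels, and let $\kappa_0=\nu^{-1}\sum_{l\in I}P_l(\langle x,y\rangle)$. By (4), $\rho\succeq c\kappa_0$. Adams' formula states that
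$$\frac12\int_{-1}^1P_{l_1}P_{l_2}P_{l_3}=\frac{e_{s-l_1}e_{s-l_2}e_{s-l_3}}{(2s+1)e_s},\qquad e_m=4^{-m}\binom{2m}m\asymp(1+m)^{-1/2},$$
if $s=(l_1+l_2+l_3)/2$ is an integer at least $\max l_i$. The integral vanishes otherwise. Since $s_2\le 2s_1$, it is at least $c\nu^{-2}$ for every triple in $I$ with even sum.

It follows that all Legendre coefficients of $\kappa_0^2$ are nonnegative, that those with $l\in I$ are at least $c/\nu$, and that the constant one is at least $c\nu^{-2}$. Thus $\kappa_0^2\succeq c\kappa_0$ and $\kappa_0^2\succeq c\nu^{-2}$. Repeated use of the Schur product theorem gives $\rho^q\succeq c_q'\nu^{-2}$ for each $q\ge2$. Therefore
$$\sum_{k,m}w_{j,k}w_{j,m}R_{km}^q\ge c_q'\nu^{-2}\Big(\sum_kw_{j,k}\Big)^2\ge c_qn.\qquad\square$$

**4. The Berry–Esseen theorem for functionals of needlet coefficients.** We can now state the main result. Functions are identified when they agree almost everywhere.

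THEOREM 3. *Let Assumptions 1 and 2 hold.*

(i) *If $f\in L^3(\gamma)$ is not affine, there is $C$ such that, for all large $j$,*
$$\sup_{x\in\mathbb R}\Big|P\Big(h_j(f)\le x\sqrt{\operatorname{Var}h_j(f)}\Big)-\Phi(x)\Big|\le CB^{-j}.$$

(ii) *Let $f_1,\dots,f_U\in L^2(\gamma)$ be linearly independent modulo affine functions, and let $\Omega_j$ be the covariance matrix of $\mathbf h_j=(h_j(f_1),\dots,h_j(f_U))'$. Then the eigenvalues of $\Omega_j$ are bounded away from $0$ and $\infty$ for large $j$, and $\Omega_j^{-1/2}\mathbf h_j$ converges in law to $N(0,I_U)$.*

The sphere enters only through Lemmas 1 and 2. The rest is the following statement.

THEOREM 4. *Let $X$ be a centered Gaussian vector in $\mathbb R^n$ with unit variances, whose covariance $R$ satisfies* (A) *and* (B). *Let $f\in L^3(\gamma)$, $|w_k|\le1$ and $W=\sum_kw_k(f(X_k)-\gamma(f))$. If $\sigma^2:=\operatorname{Var}W\ge\sigma_0^2n$ with $\sigma_0>0$, then*
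$$\sup_x|P(W\le\sigma x)-\Phi(x)|\le Cn^{-1/2},$$
*where $C$ depends only on $f,K,r,\eta$ and $\sigma_0$.*

PROOF OF THEOREM 3. Part (i) follows from Theorem 4 and Lemmas 1 and 2.

The eigenvalue bounds in (ii) follow from Lemma 2, because $\sum_{q\ge2}c_qa_q^2$ is a positive definite form on the span of the $f_u$. Let $f$ be a nonzero element of this span. Part (i) applies to its Hermite partial sums $f^{(m)}$ for large $m$, and $\operatorname{Var}h_j(f-f^{(m)})\le K\|f-f^{(m)}\|_2^2$ uniformly in $j$. Hence the standardized $h_j(f)$ is asymptotically normal. Apply the Cramér–Wold device along subsequences on which $\Omega_j$ converges. □

The rest of this section proves Theorem 4. We may assume that $n$ is large. We shall often use the bound $\sum_mR_{km}^2\le K$, which follows from (A).

4.1. *Linear and quadratic sums.* Realize $X$ as $X(1)$, where $(X(t))_{0\le t\le1}$ is a Brownian motion with covariance $tR$ and filtration $(\mathcal F_t)$. From now on $X_k$ denotes the whole $k$th path.

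Let $g$ be a functional of $X_k$ with values in a real separable Hilbert space $\mathbb H$, and suppose that $g\in L^p$ with $1<p<\infty$. It has a representation
$$g(t):=\mathrm E[g\mid\mathcal F_t]=\mathrm Eg+\int_0^t\dot g(s)\,dX_k(s).$$
We regard $\dot g$ as a functional of $X_k$ with values in $L^2([0,1];\mathbb H)$, and write $|\dot g|$ for its norm in that space. The Burkholder–Davis–Gundy (BDG) and Doob inequalities, whose constants do not depend on $\mathbb H$, give
$$\|\dot g\|_p\le b_p\|g\|_p.\tag{5}$$

We start with an inequality of Rosenthal type. Related bounds, under conditions on row sums, can be found in Milesis and Zheng (2026) and the references there.

LEMMA 5. *Assume only* (A), *and let $g_k$ be centered $\mathbb H$-valued functionals of $X_k$. For $p\ge2$,*
$$\mathrm E\Big|\sum_kg_k\Big|^p\le C_p\Big[\Big(\sum_k\mathrm E|g_k|^2\Big)^{p/2}+\sum_k\mathrm E|g_k|^p\Big].$$
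*For $p=2$ the left side is at most $K\sum_k\mathrm E|g_k|^2$.*

PROOF. Put $y_k=|\dot g_k|^2$. The martingale $\sum g_k(t)$ has total quadratic variation $\sum R_{km}\langle\dot g_k,\dot g_m\rangle\le K\sum y_k$. This proves the last assertion. By BDG it also gives $\mathrm E|\sum g_k|^p\le C_p\mathrm E(\sum y_k)^{p/2}$ for all $p>1$.

For $1<p\le2$, subadditivity and (5) bound this by $C_p\sum\mathrm E|g_k|^p$. For $p>2$, apply inductively the bound with exponent $p/2$ to $\sum(y_k-\mathrm Ey_k)$, and use (5). When $p>4$ an extra term $(\sum\mathrm Ey_k^2)^{p/4}$ arises. By Hölder's inequality it is at most $(\sum\mathrm Ey_k)^{p/2}+\sum\mathrm Ey_k^{p/2}$. □

Fix $\varepsilon\in(0,1/3]$ with $\varepsilon b_3^2\le1/2$. Call a pair $e=(k,m)$ *near* if $|R_{km}|>\varepsilon$, and *far* otherwise. Diagonal pairs are near, and each index belongs to at most $2K/\varepsilon^2$ near pairs.

By (B), any two distinct coordinates are uniformly nondegenerate. A real functional $x_e$ of $(X_k,X_m)$ can therefore be written as
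$$x_e=\mathrm Ex_e+\int_0^1\phi_e\,dX_k+\int_0^1\phi_e'\,dX_m,\qquad\|\phi_e\|_p+\|\phi_e'\|_p\le C_p\|x_e\|_p\quad(p>1).\tag{6}$$
Here $\phi_e,\phi'_e$ are viewed as $L^2[0,1]$-valued, and $\phi'_e=0$ if $k=m$. If we sum (6) over near pairs, each $dX_k$ receives boundedly many terms. So (A) gives
$$\operatorname{Var}\sum_{e\text{ near}}x_e\le C\sum_{e\text{ near}}\mathrm Ex_e^2.\tag{7}$$

For far pairs, third moments suffice.

LEMMA 6. *Let $g_k,h_k$ be $\mathbb H$-valued functionals of $X_k$ with $L^3$ norms at most $1$. Given two classes $S_a,S_{a'}$, let $\Gamma_{km}=R_{km}$ for far pairs in $S_a\times S_{a'}$, and $\Gamma_{km}=0$ otherwise. Then*
$$\operatorname{Var}\sum_{k,m}\Gamma_{km}\langle g_k,h_m\rangle\le Cn.$$

PROOF. For $s\ge0$ put $\Gamma^{(s)}_{km}=\Gamma_{km}R_{km}^s$. The matrix $\Gamma$ is a block of $R$ minus a matrix with absolute row and column sums at most $K/\varepsilon$. For $s\ge1$, the absolute row and column sums of $\Gamma^{(s)}$ are at most $K\varepsilon^{s-1}$. Hence $\|\Gamma^{(s)}\|\le C\varepsilon^s$ in operator norm.

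Let $g_k^{(s)},h_k^{(s)}$ be obtained by applying the dot operation $s$ times. Their $L^3$ norms are at most $b_3^s$. Put
$$\Theta_s=\sum_{k,m}\Gamma^{(s)}_{km}\langle g^{(s)}_k,h^{(s)}_m\rangle .$$
Then $\Theta_s\to0$ in $L^1$ as $s\to\infty$. By telescoping, it suffices to prove
$$\operatorname{Var}(\Theta_s-\Theta_{s+1})\le Cn\|\Gamma^{(s)}\|^2b_3^{4s}.\tag{8}$$
We write the argument for $s=0$. It uses only that $\Gamma$ is supported on far pairs, so the general case follows by homogeneity.

Let $V_k=\sum_m\Gamma_{km}h_m$. By Itô's formula, $\Theta_0-\Theta_1$ is a constant, plus $\sum_k\int\langle\dot g_k(t),V_k(t)\rangle\,dX_k(t)$, plus the analogous term with $g$ and $h$ exchanged. By (A) and the inequalities of Jensen and Hölder, the variance of the first stochastic integral is at most
$$K\sum_k\mathrm E\big[|\dot g_k|^2|V_k|^2\big]\le C\sum_k\big\|\mathrm E[|V_k|^2\mid X_k]\big\|_3.\tag{9}$$

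On functionals of $X_m$, conditioning on $X_k$ acts as the Mehler operator $T_\varrho$ with $\varrho=R_{km}$. By Nelson's theorem, $T_\varrho$ is a contraction from $L^p$ to $L^{p'}$ when $1<p\le p'$ and $\varrho^2\le(p-1)/(p'-1)$. This extends to $\mathbb H$-valued functionals because $|T_\varrho h|\le T_\varrho|h|$. For a far pair, writing $T_\varrho=T_{1/3}T_{3\varrho}$, we get
$$\|\mathrm E[h_m\mid X_k]-\mathrm Eh_m\|_6\le3|R_{km}|,\qquad\big\|\mathrm E[|h_m|^2\mid X_k]\big\|_3\le1.$$
The first bound and the Cauchy–Schwarz inequality give $\|\mathrm E[V_k\mid X_k]-\mathrm EV_k\|_6^2\le9K\sum_m\Gamma_{km}^2$.

Next, the Brownian motions $(X_m-R_{km}X_k)/(1-R_{km}^2)^{1/2}$, for $(k,m)$ far, are independent of $X_k$ and satisfy (A) with constant $2K$. By Lemma 5, the conditional variance of $V_k$ given $X_k$ is at most $2K\sum_m\Gamma_{km}^2\mathrm E[|h_m|^2\mid X_k]$. Altogether, (9) is at most
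$$C\sum_k\Big(|\mathrm EV_k|^2+\sum_m\Gamma_{km}^2\Big)\le Cn\|\Gamma\|^2 .$$
This proves (8). □

*The polynomial case.* If $f$ is a polynomial, write $f(x)-\gamma(f)=xg(x)-g'(x)$ with $g$ a polynomial. Gaussian integration by parts gives $\mathrm E[W\varphi(W)]=\mathrm E[\Theta\varphi'(W)]$ for smooth test functions $\varphi$, where
$$\Theta=\sum_{k,m}R_{km}w_kw_m\,g(X_k(1))f'(X_m(1)),\qquad\mathrm E\Theta=\sigma^2.$$
Stein's method bounds the Kolmogorov distance by $2\sigma^{-2}(\operatorname{Var}\Theta)^{1/2}$ [see Nourdin and Peccati (2012), Theorem 5.1.3]. By (7) and Lemma 6, $\operatorname{Var}\Theta\le Cn$, which proves Theorem 4 in this case. *From now on $f$ is not a polynomial.*

4.2. *Truncation and brackets.* Put $f_n=f1_{\{|f|\le\sqrt n\}}$ and $g_k=w_k(f_n(X_k(1))-\gamma(f_n))$. By (5),
$$\mathrm E|\dot g_k|^p\le C_pn^{(p-3)/2},\qquad p\ge3.\tag{10}$$
Define
$$M^a_t=\sum_{k\in S_a}g_k(t),\qquad M=\sum_aM^a,\qquad U_t=\sum_k\int_0^t\dot g_k(s)^2ds.$$
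For a pair of classes $\alpha=(a,a')$, let
$$Q^\alpha_t=\langle M^a,M^{a'}\rangle_t-\mathrm E\langle M^a,M^{a'}\rangle_t,\qquad N_t^\alpha=\mathrm E[Q^\alpha_1\mid\mathcal F_t],\qquad Y^\alpha=N^\alpha-Q^\alpha.$$
These three processes are adapted to the paths indexed by $S_a\cup S_{a'}$, and $Y_0^\alpha=Y_1^\alpha=0$. We have $\mathrm EU_1\le Cn$ and, by (A),
$$d\langle M^a\rangle\le K\,dU,\qquad|dQ^\alpha|\le K(dU+d\,\mathrm EU).\tag{11}$$

We also have $d\langle M^a,X_k\rangle=G_k^a\,dt$, where $G_k^a=\sum_{m\in S_a}R_{km}\dot g_m$. Lemma 5, with values in $L^2[0,1]$, gives $\|G^a_k-\mathrm EG^a_k\|_3\le C$. By (A), $\sum_k|\mathrm EG_k^a|^2\le Cn$. Therefore
$$\sum_k\|G_k^a\|_3\le Cn.\tag{12}$$

LEMMA 7. *For every class $a$ and every pair of classes $\alpha$:*

(a) $\mathrm E\langle N^\alpha\rangle_1\le Cn^{3/2}$;

(b) $\mathrm E\int_0^1|d\langle M^a,N^\alpha\rangle|\le Cn$;

(c) $\mathrm E\big[(U_1+n)\sup_t|Y_t^\alpha|^2\big]\le Cn^{5/2}$.

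PROOF. Write
$$Q_t^\alpha=Q_t^{\rm far}+\sum_e(x_e(t)-\mathrm Ex_e(t)),\qquad x_e(t)=R_{km}\int_0^t\dot g_k\dot g_m\,ds,$$
where $e=(k,m)$ runs over the near pairs in the product of the two classes of $\alpha$. Lemma 6, applied to the functionals $\dot g_k1_{[0,t]}$, gives $\operatorname{Var}Q_t^{\rm far}\le Cn$. Also $\sup_t|x_e(t)|\le y_e:=|\dot g_k||\dot g_m|$, and by (10)
$$\mathrm Ey_e^{3/2}\le C,\qquad\mathrm Ey_e^2\le C\sqrt n.$$
Now (a) follows from (7).

In (b), the far part contributes at most $Cn$ by the Kunita–Watanabe inequality. By (6) with $p=3/2$, a near pair contributes at most
$$\mathrm E\big[|\phi_e||G_k^a|+|\phi_e'||G_m^a|\big]\le C(\|G_k^a\|_3+\|G_m^a\|_3).$$
Summing and using (12) proves (b).

For (c) we first show that
$$\mathrm E\sup_t|Q_t^\alpha|^2\le Cn^{3/2}.\tag{13}$$
Choose a partition of $[0,1]$ into $\lceil n^{1/4}\rceil$ intervals, on each of which $\mathrm EU$ increases by at most $Cn^{3/4}$. Split each $x_e$ according to whether $y_e\le\sqrt n$ or $y_e>\sqrt n$.

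At a fixed time, the first parts together with $Q^{\rm far}$ have variance at most $Cn^{5/4}$, by (7). The maximum over the partition points of their centered sum thus has second moment at most $Cn^{3/2}$.

The centered sum of the second parts is bounded, uniformly in $t$, by $Z+\mathrm EZ$, where $Z=\sum_ey_e1_{\{y_e>\sqrt n\}}$. Here $\mathrm EZ\le Cn^{3/4}$, and $\operatorname{Var}Z\le Cn^{3/2}$ by (7).

This proves (13) with $t$ restricted to the partition points. The same argument applies to $U-\mathrm EU$, which is a sum over diagonal pairs. The bound (11) then controls the variation of $Q^\alpha$ between partition points, and (13) follows.

Put $Y^*=\sup_t|Y^\alpha_t|$. By (13), (a) and Doob's inequality, $\mathrm E(Y^*)^2\le Cn^{3/2}$. Let $V=\sup_t\mathrm E[\,|U_1-\mathrm EU_1|\mid\mathcal F_t]$. By Doob's inequality, Lemma 5 and (10),
$$\mathrm EV^3\le C\big[(n^{3/2})^{3/2}+n^{5/2}\big]\le Cn^{5/2}.$$
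Since $Y_t^\alpha=\mathrm E[Q_1^\alpha-Q_t^\alpha\mid\mathcal F_t]$, (11) shows that $Y^*\le C(V+n)$. Also $U_1\le C(V+n)$. Separating the cases $V\le n$ and $V>n$, we obtain
$$(U_1+n)(Y^*)^2\le Cn(Y^*)^2+CV^3,$$
which proves (c). □

4.3. *Conditional characteristic functions.* By Lemma 5, $\sigma^2\le K\|f\|_2^2\sum w_k^2$. Hence there is a constant $w_*>0$ such that $|w_k|\ge w_*$ for at least $w_*^2n$ indices. Subdividing classes preserves (B). We may therefore assume from the outset that every class has at most $w_*^2n/12$ elements. Allowing empty classes, their number $r$ is still a fixed constant.

LEMMA 8. *There are $\delta,c>0$ and $t_0<1$ with the following property. For $n$ large, $t\in[t_0,1]$, $|\theta|\le\delta$ and every union $A$ of at most six classes,*
$$\big|\mathrm E[e^{i\theta M_t}\mid X_A(t)]\big|\le2e^{-cn\theta^2}\qquad\text{on }\{|X_A(t)|^2\le8Kn\}.$$

PROOF. *Step 1: extracting independent noises.* Take $t\ge1/2$. Some class disjoint from $A$ contains a set $S$ of at least $w_*^2n/(2r)$ indices with $|w_k|\ge w_*$.

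For $a=1,\dots,r$ put $D=D_a=A\cup S\cup S_a$, a set contained in eight classes. Let $\zeta^a\in\mathbb R^{D}$ have independent standard normal coordinates on $S$ and vanish elsewhere. Take these vectors independent, and set
$$Z^a=\tau R_{\cdot D}R_{DD}^{-1}\zeta^a\in\mathbb R^n,\qquad\tau^2=\frac\eta{2r}.$$
Then $Z^a$ has independent $N(0,\tau^2)$ coordinates on $S$ and vanishes on $(A\cup S_a)\setminus S$. By (B),
$$\operatorname{Cov}Z^a\le\tau^2\eta^{-1}R_{\cdot D}R_{DD}^{-1}R_{D\cdot}\le R/(2r).$$
We can thus realize the law of $X(t)$ as $\Xi+\sum_aZ^a$, where $\Xi$ is an independent centered Gaussian vector with covariance at most $K\,\mathrm{Id}$. In this realization $X_A(t)=\Xi_A$.

Given $\Xi_A$, the mean of $\Xi$ has norm at most $(2K/\eta)|\Xi_A|$, and its covariance is at most $K\,\mathrm{Id}$. So if $|\Xi_A|^2\le8Kn$, then $|\Xi|^2\le Cn$ with conditional probability at least $1-e^{-n}$. In that case at least half of the $k\in S$ satisfy $|\Xi_k|\le y_0$, for a constant $y_0$. It suffices to prove $|\mathrm E[e^{i\theta M_t}\mid\Xi]|\le e^{-cn\theta^2}$ for such $\Xi$.

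*Step 2: removing the coordinates outside $S$.* We use the box-norm inequality, which follows from $r$ applications of the Cauchy–Schwarz inequality [see Green and Tao (2010), Appendix B]. Let $F,F_1,\dots,F_r$ be functions of independent variables $Z^1,\dots,Z^r$, bounded by $1$ in modulus, with $F_a$ not depending on $Z^a$. Then
$$\Big|\mathrm E\Big[F\prod_aF_a\Big]\Big|^{2^r}\le\mathrm E\prod_{\omega\in\{0,1\}^r}\mathcal C^{|\omega|}F(Z^{1,\omega_1},\dots,Z^{r,\omega_r}),$$
where the $Z^{a,0},Z^{a,1}$ are independent copies and $\mathcal C$ denotes complex conjugation.

Up to an additive constant, $M_t=\sum_kw_ku(X_k(t))$, where $u(x)=\int f_n(x+\sqrt{1-t}\,y)\,\gamma(dy)$. Fix $\Xi$. Let $F$ and $F_a$ be the products of the factors $e^{i\theta w_ku(X_k(t))}$ over $k\in S$ and over $k\in S_a\setminus S$, respectively. By Step 1, $F_a$ does not depend on $Z^a$. For $z=(z_1^0,z_1^1,\dots,z_r^0,z_r^1)$ put
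$$\Delta u(z)=\sum_{\omega\in\{0,1\}^r}(-1)^{|\omega|}u(z_1^{\omega_1}+\dots+z_r^{\omega_r}).$$
The noises are independent across $k\in S$, so the right side of the box-norm inequality factorizes:
$$\big|\mathrm E[e^{i\theta M_t}\mid\Xi]\big|^{2^r}\le\prod_{k\in S}\int\cos(\theta w_k\Delta u)\,d\gamma_k.\tag{14}$$
Here $\gamma_k$ is the normal law on $\mathbb R^{2r}$ with mean $(\Xi_k,\Xi_k,0,\dots,0)$ and covariance $\tau^2\mathrm{Id}$. Each integral $\int e^{i\theta w_k\Delta u}d\gamma_k$ is the mean of a squared modulus. This justifies the cosine and shows that every factor lies in $[0,1]$.

*Step 3: bounding one factor.* The function $\Delta f$ is not zero almost everywhere. Otherwise $\Delta$ would annihilate every mollification of $f$. Differentiating in $z_1^1,\dots,z_r^1$ would show that these mollifications, and hence $f$, are polynomials of degree less than $r$. So there are $\delta>0$ and a bounded set $E\subset\mathbb R^{2r}$ of positive measure on which $2\delta\le|\Delta f|\le1/(2\delta)$.

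For a bounded interval $J$, convolution with $N(0,s)$ is bounded from $L^1(\gamma)$ to $L^1(J)$, uniformly in $0\le s\le1/2$. By density of $C_c(\mathbb R)$, it follows that $u\to f$ in $L^1_{\rm loc}$ as $(n,t)\to(\infty,1)$. Hence $\Delta u\to\Delta f$ in $L^1(E)$. For $n$ large and $t\ge t_0$, we therefore have $\delta\le|\Delta u|\le1/\delta$ on at least half of $E$.

When $|\Xi_k|\le y_0$, the density of $\gamma_k$ is bounded below on $E$. Since $1-\cos x\ge x^2/3$ on $[-1,1]$, the corresponding factor in (14) is at most $1-c\theta^2$ for $|\theta|\le\delta$. There are at least $cn$ such factors. □

4.4. *Proof of Theorem 4.* Put $v(t)=\mathrm E(M_1-M_t)^2$. We first compare $W$ with $M_1$. The function $\tilde f=f-f_n$ satisfies
$$\gamma(\tilde f\ne0)\le Cn^{-3/2},\quad\|\tilde f\|_1\le Cn^{-1},\quad\|\tilde f\|_{3/2}\le Cn^{-1/2},\quad\|\tilde f\|_2^2\le Cn^{-1/2}.$$
Thus $|W-M_1|\le C$ outside an event of probability $Cn^{-1/2}$. By Lemma 5, $\operatorname{Var}(W-M_1)\le C\sqrt n$. The Itô isometry, (5) and (12) give
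$$|\operatorname{Cov}(W-M_1,M_1)|\le C\|\tilde f\|_{3/2}\sum_{a,k}\|G_k^a\|_3\le C\sqrt n.$$
Hence $v(0)=\sigma^2(1+O(n^{-1/2}))$, and it suffices to prove the theorem for $M_1/\sqrt{v(0)}$. The Hermite expansion gives $\mathrm EM_t^2\le t\,\mathrm EM_1^2$, so that $v(t)\ge c(1-t)n$.

Let $Q,N,Y$ be the sums of $Q^\alpha,N^\alpha,Y^\alpha$ over all ordered pairs of classes. For $|\theta|\le\delta$ put
$$\mathcal E_t=\exp\big(i\theta M_t-\tfrac12\theta^2v(t)\big),\qquad\text{so that}\qquad d\mathcal E=\mathcal E\,\big(i\theta\,dM-\tfrac12\theta^2dQ\big).$$
Apply Itô's formula to $\mathcal E_t(1-\theta^2Y_t/2+\theta^4Y_t^2/8)$, using $dY=dN-dQ$ and $Y_0=Y_1=0$. Since $f_n$ is bounded, the stochastic integrals are true martingales, and we obtain
$$\mathrm Ee^{i\theta M_1}-e^{-\theta^2v(0)/2}=\mathrm E\int_0^1\mathcal E_t\Big(-\frac{i\theta^3}2\,d\langle M,N\rangle+\frac{\theta^4}8\,d\langle N\rangle+\frac{i\theta^5}4\,Y\,d\langle M,N\rangle-\frac{\theta^6}{16}\,Y^2dQ\Big).\tag{15}$$

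Inside the parentheses, expand $M,N,Y,Q$ over the classes. The right side becomes a linear combination of boundedly many terms
$$\theta^p\,\mathrm E\int_0^1\mathcal E_t\,\mu(t)\,dt,\qquad p\in\{3,4,5,6\}.$$
In each term, $\mu$ is adapted to the paths $X_A$ for some union $A$ of at most $p$ classes. Writing $|\mu|=\int_0^1|\mu(t)|dt$, we claim that
$$\mathrm E|\mu|\le Cn^{(p-1)/2}.\tag{16}$$
For $p=3$ this is Lemma 7(b). For $p=4$ it follows from Lemma 7(a) and the Kunita–Watanabe inequality, and for $p=6$ from Lemma 7(c) and (11). For $p=5$ we have
$$|\mu|\le\sup_t|Y_t^\alpha|\,(KU_1)^{1/2}\langle N^{\alpha'}\rangle_1^{1/2},$$
whose mean is at most $C(n^{5/2}n^{3/2})^{1/2}=Cn^2$. This proves (16). Moreover $\|U_1\|_q\le C_qn^2$ for every $q$, so (11) and BDG bound $\mathrm E|\mu|^2$ by a fixed power of $n$.

The bridge $(X(s)-\frac stX(t))_{s\le t}$ is independent of $X(t)$. Therefore
$$\mathrm E[\mathcal E_t\,\mu(t)]=\mathrm E\big[\mathrm E[\mathcal E_t\mid X_A(t)]\,\mu(t)\big].$$
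On the event $\{\sup_t|X(t)|^2\le8Kn\}$, the inner expectation has modulus at most $2e^{-cn\theta^2}$. This follows from Lemma 8 if $t\ge t_0$, and from $v(t)\ge cn$ if $t<t_0$. The complementary event has probability at most $e^{-n}$, by Doob's inequality and the bound $\mathrm E\exp(|X(1)|^2/(4K))\le2^{n/2}$. Its contribution to $\mathrm E\int\mathcal E_t\mu(t)\,dt$ is $O(e^{-n/3})$, by the Cauchy–Schwarz inequality.

Combining this with (15) and (16), and decreasing $c$ if necessary, we get for $|\theta|\le\delta$
$$\big|\mathrm Ee^{i\theta M_1}-e^{-\theta^2v(0)/2}\big|\le Ce^{-2cn\theta^2}\sum_{p=3}^6|\theta|^pn^{(p-1)/2}\le Cn|\theta|^3e^{-cn\theta^2}.\tag{17}$$
Esseen's smoothing inequality now yields
$$\sup_x\big|P\big(M_1\le x\sqrt{v(0)}\big)-\Phi(x)\big|\le C\int_{-\delta}^\delta n\theta^2e^{-cn\theta^2}d\theta+\frac C{\delta\sqrt{v(0)}}\le\frac C{\sqrt n}.\qquad\square$$

REMARK 9. Theorem 4 applies to any stationary Gaussian sequence with unit variance and absolutely summable covariances. Its spectral density is continuous, which gives (A), and is bounded below on some interval $I$. For (B), take residue classes modulo $2D$ and repeat the proof of Lemma 1 with $\nu=1$. Let $\kappa$ be the sequence of Fourier coefficients of a smooth probability density on the middle third of $I$, and $1-q$ that of a probability density on $[-|I|/21,|I|/21]$. Then $q(0)=0$ and $c\le|q|\le2$ elsewhere, which is all that proof needs. The Breuer–Major theorem for such sequences thus holds at rate $n^{-1/2}$ for every $f\in L^3(\gamma)$ with positive limiting variance.

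**5. The functional central limit theorem.** The invariance principle across scales, Theorem 7 of BKMP, extends to the setting of Theorem 3(ii).

THEOREM 10. *Under the hypotheses of Theorem 3(ii), and for $j_0$ large enough, the processes*
$$W_J(t)=\frac1{\sqrt J}\sum_{m=1}^{[Jt]}\Omega_{j_0+2m}^{-1/2}\,\mathbf h_{j_0+2m},\qquad0\le t\le1,$$
*converge weakly in the Skorohod space, as $J\to\infty$, to a standard Brownian motion in $\mathbb R^U$.*

PROOF. The summands depend on disjoint sets of frequencies, so they are independent. They are centered, have identity covariance and converge in law to $N(0,I_U)$. Their squared norms are therefore uniformly integrable. This gives Lindeberg's condition, and the invariance principle for independent summands applies. □

**6. Exceedance counts and sharpness.** Assumptions 1 and 2 remain in force. Take weights in $\{0,1\}$, fix a level $z$, and let
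$$\mathcal N_j=\sum_kw_{j,k}1_{\{\widehat\beta_{j,k}>z\}}$$
be the number of retained coefficients above $z$. Denote its mean by $\mu_j$ and its variance by $\sigma_j^2$. By Lemma 2, $\sigma_j\asymp B^j$. For this statistic we can approximate individual probabilities.

PROPOSITION 11. *For large $j$,*
$$\sup_{m\in\mathbb Z}\Big|\sigma_jP(\mathcal N_j=m)-\frac1{\sqrt{2\pi}}e^{-(m-\mu_j)^2/(2\sigma_j^2)}\Big|\le CB^{-j}.$$
*In particular, for $f=1_{(z,\infty)}$ the distance in Theorem 3(i) is at least $cB^{-j}$.*

PROOF. Here $f_n=f$ and $M_1=\mathcal N_j-\mu_j$. Use (14), which is valid for every $\theta$, with $t=1$ and $A=\emptyset$. We have $|\Delta f|=1$ on the nonempty open set where one of the $2^r$ sums is above $z$ and all the others are below. The factors with $|\Xi_k|\le y_0$ are thus at most $1-c(1-\cos\theta)$. Hence $|\mathrm Ee^{i\theta M_1}|\le2e^{-cn}$ for $\delta\le|\theta|\le\pi$.

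Fourier inversion on $[-\pi,\pi]$, together with (17), shows that $P(\mathcal N_j=m)$ differs from the $N(\mu_j,\sigma_j^2)$ density at $m$ by at most $C/n$. This is the first claim. It implies that $\mathcal N_j$ has an atom of mass at least $c/\sigma_j$, which gives the second. □

Finally, no moment of order lower than three would suffice in Theorem 3(i).

PROPOSITION 12. *Let $w_{j,k}=1$ and $2\le p<3$. There is a nonaffine $f\in L^p(\gamma)$ for which $B^j$ times the distance in Theorem 3(i) tends to infinity.*

PROOF. Take $s\in(p,3)$ and $f=(1-\Phi)^{-1/s}$, so that $\gamma(f>y)=y^{-s}$ for $y\ge1$. Put $x=n^{1/2+\epsilon}$ and $m_n=n(3x)^{-s}\le1$, with $\epsilon>0$ so small that $\sqrt n\,m_n\to\infty$.

The number of $k$ with $f(\widehat\beta_{j,k})>3x$ has mean $m_n$, and variance at most $Km_n$ by Lemma 5. By the second moment method, it is positive with probability at least $m_n/(K+1)$.

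Define $W$, $M_1$ and $\tilde f$ as in Section 4. Then
$$W=M_1+\sum_k\tilde f(\widehat\beta_{j,k})-n\gamma(\tilde f),\qquad\tilde f\ge0,\qquad n\gamma(\tilde f)\le C\sqrt n.$$
Lemma 5 gives $\mathrm E|M_1|^q\le C_qn^{q/2}$ for all $q\ge2$, so $P(|M_1|>x)\le C/n$. Consequently
$$P(W>x)\ge\frac{m_n}{K+1}-\frac Cn.$$
On the other hand $\operatorname{Var}W\le Cn$, so the corresponding Gaussian tail is $O(1/n)$. The distance is therefore at least $cm_n$ for large $n$. □

## REFERENCES

Alòs, E. (2012). A decomposition formula for option prices in the Heston model and applications to option pricing approximation. *Finance Stoch.* **16**.

Baldi, P., Kerkyacharian, G., Marinucci, D. and Picard, D. (2009). Asymptotics for spherical needlets. *Ann. Statist.* **37**. arXiv:math/0606599.

Cammarota, V. and Marinucci, D. (2015). On the limiting behaviour of needlets polyspectra. *Ann. Inst. H. Poincaré Probab. Statist.* **51**. arXiv:1307.4691.

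Cheng, Y., Liu, S.-H., Shao, Q.-M. and Xu, J.-Y. (2026). Three quantitative central limit theorems for the unbounded excursion component of a Gaussian field. arXiv:2610.37240.

Durastanti, C., Marinucci, D. and Todino, A. P. (2024). Flexible-bandwidth needlets. *Bernoulli* **30**. arXiv:2109.05962.

Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: Quantitative bounds via martingale embedding. *Ann. Probab.* **48**.

Green, B. and Tao, T. (2010). Linear equations in primes. *Ann. of Math.* **171**. arXiv:math/0606088.

Hough, R. (2019). The local limit theorem on nilpotent Lie groups. *Probab. Theory Related Fields* **174**. arXiv:1801.02530.

Jirak, M. (2016). Berry–Esseen theorems under weak dependence. *Ann. Probab.* **44**.

Jirak, M. (2026). Optimal nonuniform Berry–Esseen bound with sharp weak dependence. arXiv:2612.00524.

Mansanarez, P., Poly, G. and Zheng, G. (2026). Breuer–Major–Donsker invariance principle. arXiv:2607.11469.

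McAuley, M. (2026). Limit theorems for non-local functionals of smooth Gaussian fields via quasi-association. arXiv:2601.04002.

Milesis, D. and Zheng, G. (2026). $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer–Major–Donsker principles. arXiv:2610.09404.

Narcowich, F. J., Petrushev, P. and Ward, J. D. (2006). Localized tight frames on spheres. *SIAM J. Math. Anal.* **38**.

Nourdin, I. and Peccati, G. (2012). *Normal Approximations with Malliavin Calculus*. Cambridge Univ. Press.

Nourdin, I., Peccati, G. and Yang, X. (2019). Berry–Esseen bounds in the Breuer–Major CLT and Gebelein's inequality. *Electron. Commun. Probab.* **24**.

Shevchenko, R. and Todino, A. P. (2023). Asymptotic behaviour of level sets of needlet random fields. *Stochastic Process. Appl.* **155**. arXiv:2011.02856.
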